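\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Crossing Increasing Paths in Convex Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\geq 1$, let $\mathsf{P}(n)$ be the largest integer such that any $n$ points in convex position, labeled with distinct real numbers, span a non-crossing path on $\mathsf{P}(n)$ vertices along which the labels increase. Czyzowicz, Kranakis, Krizanc, and Urrutia conjectured in 1996 that $\mathsf{P}(n)\geq 2\sqrt n-1$. The best earlier lower bound that we know of is $\sqrt{3n}-O(1)$. We prove the conjecture, and obtain
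$$\mathsf{P}(n)=\lceil 2\sqrt n\,\rceil-1$$
for every $n$. More generally, when the points carry positive masses $m_1,\ldots,m_n$, there is such a path of total mass at least $2(\sum_i m_i^2)^{1/2}-\max_i m_i$. We also show that every cyclic sequence of $n$ distinct numbers has a subsequence with at most $q$ peaks and at least $\min_{h\geq1}\{\lceil n/h\rceil+q(h-1)\}$ terms, and that this is best possible for all $n$ and $q$. The lower bounds come from unrolling the circle and applying a Monge inequality, which shows that nothing is gained by going around it many times. The upper bounds come from a lattice construction.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Erd\H{o}s and Szekeres \cite{ES} proved that every sequence of $n$ distinct real numbers has a monotone subsequence with at least $\sqrt n$ terms. Many variations of this result are surveyed by Steele \cite{Steele}. One of them allows the subsequence to change direction. Chung \cite{Chung} showed that if one change of direction is allowed, then the guaranteed length is exactly
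\begin{equation}\label{eq:chung}
\left\lceil \sqrt{3n-\tfrac34}-\tfrac12\right\rceil .
\end{equation}
She conjectured that with $j$ changes of direction it is asymptotic to $\sqrt{(2j+1)n}$, and this was confirmed by Xu \cite{Xu}. Another variation assigns positive masses $m_1,\ldots,m_n$ to the terms. In that case there is a monotone subsequence of total mass at least $(\sum_i m_i^2)^{1/2}$ (see Tidor, Wang, and Yang \cite{TWY} and Wagner \cite{Wagner}).

A geometric variation was introduced by Czyzowicz, Kranakis, Krizanc, and Urrutia \cite{CKKU}. A \emph{labeled point set} is a finite planar set, with no three points collinear, whose points are labeled with distinct real numbers. A polygonal path with vertices in the set is \emph{increasing} if the labels increase along it, and \emph{non-crossing} if it does not intersect itself. Let $\mathsf{P}(n)$ be the largest integer such that every labeled set of $n$ points in convex position spans a non-crossing increasing path with at least $\mathsf{P}(n)$ vertices. Listing the labels from left to right and applying the Erd\H{o}s--Szekeres theorem gives $\mathsf{P}(n)\geq\sqrt n$. Czyzowicz et al.~\cite{CKKU} raised this to roughly $\sqrt{2n}$, and conjectured that
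\begin{equation}\label{eq:conjecture}
\mathsf{P}(n)\geq 2\sqrt n-1 .
\end{equation}
Sakai and Urrutia \cite{SU1} later showed that $\mathsf{P}(n)$ is at least the quantity in \eqref{eq:chung}. The problem has also been studied without the assumption of convex position \cite{SU2}.

In this paper, we prove \eqref{eq:conjecture} and extend it in the two directions mentioned above, namely, to points with masses and to subsequences with several changes of direction. The bound \eqref{eq:chung} is obtained by cutting the boundary of the convex hull at one place, and Chung's examples show that a single cut cannot give more. We instead wind around the boundary many times. The main new step is to show that a long subsequence of the resulting periodic sequence can be brought back to a single turn with no loss per turn.

\subsection{Non-Crossing Paths}

We begin with the exact value of $\mathsf{P}(n)$.

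\begin{theorem}\label{thm:main}
For every integer $n\geq1$, $\mathsf{P}(n)=\lceil 2\sqrt n\,\rceil-1$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainpf}. Its substance is the lower bound, whose proof has three steps. Here, a \emph{peak} of a cyclic sequence is a term that is larger than both of its cyclic neighbors.

\begin{itemize}
\item Points in convex position span a non-crossing increasing path exactly when their labels, read around the convex hull, have at most one peak (Lemma~\ref{lem:peak}). Let $k$ be the largest size of a subset with this property.

\item Write down the labels met during $M$ turns around the hull. We show that a subsequence of this list that rises and falls $M$ times has at most $Mk$ terms (Proposition~\ref{prop:turns}). A single rise and fall may use many turns, or only a small part of one. We use a Monge inequality to attach a price to each position, in such a way that one full turn is always the most profitable choice.

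\item A labeling argument in the style of Seidenberg \cite{Seidenberg} shows that the same list has a subsequence of this kind with at least $(2\sqrt n-1-o(1))M$ terms, as $M\to\infty$ (Proposition~\ref{prop:line}). Comparing the two estimates gives \eqref{eq:conjecture}.
\end{itemize}

\begin{remark}
For small values of $n$, Theorem~\ref{thm:main} compares with \eqref{eq:chung} as follows.
\begin{itemize}
\item For $n=7$, it gives $\mathsf{P}(7)=5$, whereas \eqref{eq:chung} equals $4$.
\item For $n=9$, it gives $\mathsf{P}(9)=5$. An extremal labeling is shown in Figure~\ref{fig:nine}.
\item For $n=10$, it gives $\mathsf{P}(10)=6$, whereas \eqref{eq:chung} equals $5$.
\end{itemize}
\end{remark}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.5,font=\small]
\draw[gray!60] (0,0) circle[radius=1];
\foreach \lab [count=\i] in {7,4,1,8,5,2,9,6,3}{
  \coordinate (p\lab) at ({130-40*\i}:1);
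  \node at ({130-40*\i}:1.2) {$\lab$};
}
\draw[thick,red!70!black] (p1)--(p2)--(p3)--(p4)--(p7);
\foreach \lab in {1,...,9} \fill (p\lab) circle[radius=1.1pt];
\end{tikzpicture}
\caption{\small Nine labeled points and a longest non-crossing increasing path on them. This is the case $a=h=3$ of the construction in Section~\ref{sec:upperpf}.}
\label{fig:nine}
\end{figure}

The same approach gives an analogue of the weighted Erd\H{o}s--Szekeres theorem. The proof is in Section~\ref{sec:masspf}.

\begin{theorem}\label{thm:mass}
Suppose that the points of a labeled set in convex position carry positive masses $m_1,\ldots,m_n$. Then the set spans a non-crossing increasing path whose vertices have total mass at least
$$2\Big(\sum_{i=1}^n m_i^2\Big)^{1/2}-\max_{1\leq i\leq n}m_i .$$
\end{theorem}

By Theorem~\ref{thm:main}, this bound is attained whenever $n$ is a perfect square, by a set whose masses are all equal.

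\subsection{Two or More Peaks}

A subsequence of a cyclic sequence is again regarded as a cyclic sequence. For $q\geq1$, let $\mathsf{C}_q(n)$ be the largest integer such that every cyclic sequence of $n$ distinct real numbers has a subsequence with at least $\mathsf{C}_q(n)$ terms and at most $q$ peaks. Thus $\mathsf{C}_1(n)=\mathsf{P}(n)$, and finding $\mathsf{C}_q(n)$ is the cyclic form of Chung's problem.

\begin{theorem}\label{thm:q}
For all integers $n\geq1$ and $q\geq1$,
$$\mathsf{C}_q(n)=\min_{h\geq1}\left\{\left\lceil\frac nh\right\rceil+q(h-1)\right\},$$
where the minimum is over integers. In particular, $2\sqrt{qn}-q\leq\mathsf{C}_q(n)\leq 2\sqrt{qn}+1$.
\end{theorem}

We prove Theorem~\ref{thm:q} in Section~\ref{sec:qpf}. The tools of Section~\ref{sec:mainpf} are stated in enough generality to serve all three theorems.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:mainpf}

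We first translate the problem into one about sequences. This translation is known (see \cite{CKKU,SU1}), and we include its short proof.

\begin{lemma}\label{lem:peak}
Let $S$ be a labeled set in convex position. The increasing path through all the points of $S$ is non-crossing if and only if the labels of $S$, read around its convex hull, have at most one peak.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_k$ be the points of $S$ in increasing order of their labels. Suppose that there is at most one peak. Then, for each $i$, the set $\{p_{i+2},\ldots,p_k\}$ is an interval of the cyclic order, because the largest label in each of its maximal intervals is a peak. Hence its convex hull is disjoint from the segment $p_ip_{i+1}$. Consecutive edges meet only at their common vertex, so the path is non-crossing.

Conversely, suppose that $p_i$ and $p_j$ are peaks, with $i<j$. The two cyclic neighbors of $p_i$ are joined by a subpath of $p_1,\ldots,p_{i-1}$, and they separate $p_i$ from $p_j$ on the boundary of the hull. This subpath must therefore intersect the path $p_i,\ldots,p_j$.
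\end{proof}

From now on, fix a cyclic sequence $w=(w_1,\ldots,w_n)$ of distinct real numbers, with positive masses $m_1,\ldots,m_n$. The \emph{mass} of a subsequence is the sum of the masses of its terms. For Theorem~\ref{thm:main} all masses are equal to $1$. Extend $w_i$ and $m_i$ to all $i\in\mathbb Z$ with period $n$, and put
$$x_i=(w_i,i),$$
where pairs are compared lexicographically. The terms $x_i$ are distinct, and shifting all indices by $n$ preserves every comparison. Within any $n$ consecutive indices, the $x_i$ are ordered in the same way as the $w_i$.

For integers $s\leq t$, write $(s,t]=\{s+1,\ldots,t\}$. Let $f(s,t)$ and $g(s,t)$ be the largest masses of an increasing and of a decreasing subsequence of $(x_i)_{i\in(s,t]}$, respectively. The empty subsequence has mass $0$. For two real functions $A$ and $B$ defined on pairs of integers $s\leq t$, set
$$(A*B)(s,t)=\max_{s\leq z\leq t}\{A(s,z)+B(z,t)\}.$$
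This operation is associative. Define
$$u_1=f*g\quad\text{ and }\quad u_{r+1}=u_r*u_1\quad\text{for } r\geq1 .$$
Call a linear sequence \emph{unimodal} if it is an increasing sequence followed by a decreasing one, either of which may be empty. Then $u_r(s,t)$ is the largest mass of a subsequence of $(x_i)_{i\in(s,t]}$ that can be cut into at most $r$ consecutive unimodal blocks. The lower bound in Theorem~\ref{thm:main} rests on the following two estimates for these functions.

\begin{proposition}\label{prop:turns}
Let $q\geq1$, and suppose that every subsequence of $w$ with at most $q$ peaks has mass at most $k$. Then, for every integer $M\geq1$,
$$u_{qM}(0,Mn)\leq Mk .$$
\end{proposition}

\begin{proposition}\label{prop:line}
Suppose that all masses are equal to $1$. For all integers $N,R\geq1$, there is an integer $c\geq0$ such that
$$N\leq(c+1)\big(u_R(0,N)-c(R-1)\big).$$
\end{proposition}

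These are proved in Sections~\ref{sec:turnspf} and~\ref{sec:linepf}. We first deduce Theorem~\ref{thm:main} from them. Let $w$ be the cyclic sequence of labels of $n$ points in convex position, and let $k$ be the largest number of vertices of a non-crossing increasing path. By Lemma~\ref{lem:peak}, Proposition~\ref{prop:turns} applies with $q=1$. Take $M\geq2$, and apply Proposition~\ref{prop:line} with $N=Mn$ and $R=M$. This gives an integer $c\geq0$ with
$$Mn\leq(c+1)\big(Mk-c(M-1)\big).$$
The second factor must be positive, so $c\leq 2k$. Dividing by $M$, we get
$$n\leq(c+1)\Big(k-c+\frac{2k}{M}\Big)\leq\frac14\Big(k+1+\frac{2k}{M}\Big)^2 .$$
Letting $M\to\infty$ shows that $k\geq2\sqrt n-1$, and hence $\mathsf{P}(n)\geq\lceil2\sqrt n\,\rceil-1$.

For the reverse inequality, put $\ell=\lceil2\sqrt n\,\rceil$, $a=\lceil \ell/2\rceil$, and $h=\lfloor \ell/2\rfloor$. Then $ah=\lfloor\ell^2/4\rfloor\geq n$. Proposition~\ref{prop:lattice} below, whose proof is independent of the rest of the paper, provides a cyclic sequence of $ah$ numbers in which every subsequence with at most one peak has at most $a+h-1=\ell-1$ terms. Keeping any $n$ of its terms and applying Lemma~\ref{lem:peak} gives $\mathsf{P}(n)\leq\ell-1$. \hfill$\Box$

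\begin{remark}
Proposition~\ref{prop:line} does not use periodicity, and it is of the same kind as the bounds for linear sequences in \cite{Chung,Xu}. We prove it in this form because the integrality of $c$ is needed for Theorem~\ref{thm:q}, and because the proof adapts to masses.
\end{remark}

\subsection{Proof of Proposition \ref{prop:turns}}
\label{sec:turnspf}

\subsubsection{The Monge Inequality}

\begin{definition}
A real function $A$, defined on pairs of integers $s\leq t$, is \emph{Monge} if
\begin{equation}\label{eq:monge}
A(s,t')+A(s',t)\leq A(s,t)+A(s',t')\quad\text{ whenever } s\leq s'\leq t\leq t'.
\end{equation}
\end{definition}

Inequalities of this type are standard for longest subsequences of substrings (see, for example, Tiskin \cite{Tiskin}). We verify the version that we need.

\begin{lemma}\label{lem:monge}
The function $u_r$ is Monge for every $r\geq1$.
\end{lemma}

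\begin{proof}
Fix $s\leq s'\leq t\leq t'$. We first show that $f$ is Monge. Let $I\subseteq(s,t']$ and $J\subseteq(s',t]$ be the index sets of increasing subsequences of largest mass. For an integer $z$ with $s'\leq z\leq t$, exchange their tails at $z$, to obtain
\begin{align*}
K_z&=\{i\in I:i\leq z\}\cup\{j\in J:j>z\}\subseteq(s,t],\\
L_z&=\{j\in J:j\leq z\}\cup\{i\in I:i>z\}\subseteq(s',t'].
\end{align*}
The masses of $K_z$ and $L_z$ add up to $f(s,t')+f(s',t)$. It is therefore enough to find a $z$ for which both are increasing.

Since $K_t\subseteq I$, there is a smallest $z$ for which $K_z$ is increasing. If $z=s'$, then $L_z\subseteq I$, and we are done. Otherwise $K_{z-1}$ is not increasing, so there are $i\in I$ and $j\in J$ with $i<z\leq j$ and $x_i>x_j$. The terms that $L_z$ takes from $J$ are at most $x_j$, and the terms that it takes from $I$ are larger than $x_i$. Hence $L_z$ is increasing. Thus $f$ is Monge, and by reversing the order of the values, so is $g$.

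It remains to show that if $A$ and $B$ are Monge, then so is $C=A*B$. Choose $y$ and $z$ with
$$C(s,t')=A(s,y)+B(y,t')\quad\text{ and }\quad C(s',t)=A(s',z)+B(z,t).$$
There are two cases.
\begin{itemize}
\item If $y\leq z$, apply \eqref{eq:monge} to $B$ and $y\leq z\leq t\leq t'$. This bounds $C(s,t')+C(s',t)$ by
$$\big(A(s,y)+B(y,t)\big)+\big(A(s',z)+B(z,t')\big).$$
\item If $y>z$, apply \eqref{eq:monge} to $A$ and $s\leq s'\leq z\leq y$. This bounds $C(s,t')+C(s',t)$ by
$$\big(A(s,z)+B(z,t)\big)+\big(A(s',y)+B(y,t')\big).$$
\end{itemize}
Both expressions are at most $C(s,t)+C(s',t')$.
\end{proof}

\subsubsection{Pricing the Positions}

Put $U=u_q$. In a unimodal block, every term except the largest has a larger neighbor inside the block. Hence a concatenation of at most $q$ unimodal blocks, read cyclically, has at most $q$ peaks. The hypothesis of Proposition~\ref{prop:turns} therefore gives
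\begin{equation}\label{eq:oneturn}
U(s,s+n)\leq k\quad\text{ for all } s\in\mathbb Z .
\end{equation}
The next lemma extends \eqref{eq:oneturn} to intervals of every length, at the cost of a correction that telescopes. It is a discrete relative of the fact, from Aubry--Mather theory, that a minimizing periodic configuration remains minimizing when its period is multiplied (see \cite{Bangert}).

\begin{lemma}\label{lem:price}
There are a real number $\pi$ and a function $\varphi:\mathbb Z\to\mathbb R$ such that $\varphi(t+n)=\varphi(t)+\pi$ for all $t$, and
$$U(s,t)\leq k-\pi+\varphi(t)-\varphi(s)\quad\text{ for all } s\leq t .$$
\end{lemma}

\begin{proof}
For $s<i$, let $\Delta(s,i)=U(s,i)-U(s,i-1)$. By Lemma~\ref{lem:monge}, we may apply \eqref{eq:monge} to $U$ with $t=i-1$ and $t'=i$. This gives
\begin{equation}\label{eq:marginal}
\Delta(s,i)\leq\Delta(s',i)\quad\text{ whenever } s\leq s'<i .
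\end{equation}
Define the \emph{price} of the position $i$ to be $d_i=\Delta(i-1-n,i)$. This is the gain from adding $i$ to the full turn that precedes it. Since $U(s+n,t+n)=U(s,t)$, we have $d_{i+n}=d_i$. Define $\varphi$ by $\varphi(0)=0$ and $\varphi(i)-\varphi(i-1)=d_i$, and put $\pi=d_1+\cdots+d_n$. Then $\varphi(t+n)=\varphi(t)+\pi$ for all $t$.

Now fix $s$, and consider the function $t\mapsto U(s,t)-\varphi(t)$ for $t\geq s$. Its increment from $i-1$ to $i$ is $\Delta(s,i)-d_i$.
\begin{itemize}
\item If $s<i\leq s+n$, then $i-1-n<s$, and the increment is nonnegative by \eqref{eq:marginal}.
\item If $i>s+n$, then $s\leq i-1-n$, and the increment is nonpositive by \eqref{eq:marginal}.
\end{itemize}
The function is therefore largest at $t=s+n$. Together with \eqref{eq:oneturn}, this gives
$$U(s,t)-\varphi(t)\leq U(s,s+n)-\varphi(s+n)\leq k-\varphi(s)-\pi ,$$
as claimed.
\end{proof}

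\subsubsection{Completing the Proof of Proposition \ref{prop:turns}}

The function $u_{qM}$ is the $*$-product of $M$ copies of $U$. Hence there are integers $0=t_0\leq t_1\leq\cdots\leq t_M=Mn$ with $u_{qM}(0,Mn)=\sum_{j=1}^MU(t_{j-1},t_j)$. Applying Lemma~\ref{lem:price} to each summand, we obtain
$$u_{qM}(0,Mn)\leq M(k-\pi)+\varphi(Mn)-\varphi(0)=Mk .$$
This proves Proposition~\ref{prop:turns}. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:line}}
\label{sec:linepf}

Fix $N\geq1$, and write $v_r=u_r(0,N)$. The masses are arbitrary until the last step of the proof.

\subsubsection{Replacing the Number of Blocks by a Penalty}

For a real number $c\geq0$, define
$$\Lambda(c)=\max_{r\geq1}\{v_r-c(r-1)\}.$$
The maximum exists, because $v_r$ is constant for $r\geq N$. The next lemma says that each number of blocks is optimal for some penalty $c$. Its proof is the exchange argument of Aggarwal, Schieber, and Tokuyama \cite{AST}.

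\begin{lemma}\label{lem:concave}
Let $R\geq1$ and $c=v_{R+1}-v_R$. Then $c\geq0$ and $\Lambda(c)=v_R-c(R-1)$.
\end{lemma}

\begin{proof}
The sequence $v_r$ is nondecreasing, so $c\geq0$. It is enough to show that
\begin{equation}\label{eq:concave}
v_{r-1}+v_{r+1}\leq2v_r\quad\text{ for all } r\geq2,
\end{equation}
since then $v_r-cr$ is nondecreasing for $r\leq R$ and nonincreasing for $r\geq R$.

Choose $0=y_0\leq\cdots\leq y_{r-1}=N$ and $0=z_0\leq\cdots\leq z_{r+1}=N$ with
$$v_{r-1}=\sum_{i=1}^{r-1}u_1(y_{i-1},y_i)\quad\text{ and }\quad v_{r+1}=\sum_{i=1}^{r+1}u_1(z_{i-1},z_i).$$
Let $j\in\{0,\ldots,r-2\}$ be the smallest index with $z_{j+2}\leq y_{j+1}$. Such an index exists, because $y_{r-1}=N$. We also have $y_j\leq z_{j+1}$. This is clear for $j=0$, and follows from the minimality of $j$ otherwise. By Lemma~\ref{lem:monge},
$$u_1(y_j,y_{j+1})+u_1(z_{j+1},z_{j+2})\leq u_1(y_j,z_{j+2})+u_1(z_{j+1},y_{j+1}).$$
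Each of the nondecreasing sequences
$$y_0,\ldots,y_j,z_{j+2},\ldots,z_{r+1}\quad\text{ and }\quad z_0,\ldots,z_{j+1},y_{j+1},\ldots,y_{r-1}$$
divides $(0,N]$ into $r$ intervals. The sum of $u_1$ over these $2r$ intervals is thus at most $2v_r$, and by the last inequality it is at least $v_{r-1}+v_{r+1}$. This proves \eqref{eq:concave}.
\end{proof}

\subsubsection{Assigning Two Scores to Each Position}

Fix $c\geq0$. A \emph{divided subsequence} is a nonempty subsequence of $x_1,\ldots,x_N$, together with a division of it into nonempty consecutive unimodal blocks. If there are $r$ blocks, its \emph{score} is its mass minus $c(r-1)$. Every score is at most $\Lambda(c)$. For $1\leq i\leq N$, let $G_i$ be the largest score of a divided subsequence that ends at $x_i$. Let $F_i$ be the largest score of one that ends at $x_i$ and whose last block is increasing.

\begin{observation}\label{obs:scores}
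The numbers $F_i$ and $G_i$ satisfy the following.
\begin{itemize}
\item[$(1)$] $m_i\leq F_i\leq G_i\leq\Lambda(c)$ and $G_i\leq F_i+c$, for every $i$.
\item[$(2)$] If $i<j$, then $F_j\geq F_i+m_j$ or $G_j\geq G_i+m_j$.
\end{itemize}
\end{observation}

\begin{proof}
The single term $x_i$ has score $m_i$, so the first chain of inequalities follows from the definitions. Next, take a divided subsequence attaining $G_i$, and make $x_i$ a block by itself if it is not one already. The last block is now increasing, and the score has dropped by at most $c$. This proves (1).

For (2), suppose first that $x_i<x_j$. Appending $x_j$ to the last block of a divided subsequence attaining $F_i$ keeps that block increasing, so $F_j\geq F_i+m_j$. If $x_i>x_j$, then appending $x_j$ to the last block of a divided subsequence attaining $G_i$ keeps that block unimodal, so $G_j\geq G_i+m_j$.
\end{proof}

\subsubsection{Completing the Proof of Proposition \ref{prop:line}}

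Suppose that all masses are equal to $1$, and take $c=v_{R+1}-v_R$. Then $c$ and all the scores are integers. By Observation~\ref{obs:scores}, the $N$ pairs $(G_i,\,G_i-F_i)$ are distinct elements of $\{1,\ldots,\Lambda(c)\}\times\{0,\ldots,c\}$. Hence $N\leq(c+1)\Lambda(c)$. Substituting the value of $\Lambda(c)$ from Lemma~\ref{lem:concave} proves Proposition~\ref{prop:line}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:mass}}
\label{sec:masspf}

We keep the notation of Section~\ref{sec:linepf}, and put $\mu=\max_i m_i$. Instead of counting pairs of scores, we represent each term by a square whose side is its mass. This is a known way of proving the weighted Erd\H{o}s--Szekeres theorem. Here the squares lie along a diagonal strip.

\begin{lemma}\label{lem:squares}
For every real $c\geq0$, $\sum_{i=1}^N m_i^2\leq(c+\mu)\Lambda(c)$.
\end{lemma}

\begin{proof}
In the $(X,Y)$-plane, consider the open squares
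$$Q_i=(F_i-m_i,F_i)\times(G_i-m_i,G_i),\qquad 1\leq i\leq N .$$
By Observation~\ref{obs:scores}~(2), they are pairwise disjoint. By Observation~\ref{obs:scores}~(1), they lie in the band $0<Y<\Lambda(c)$, and the diagonal of slope $1$ of each square lies in the strip $0\leq Y-X\leq c$. The intersection of the strip and the band has area $c\Lambda(c)$.

The part of $Q_i$ above the line $Y-X=c$ is an isosceles right triangle, possibly empty, whose legs have some length $\ell_i$ with $0\leq\ell_i\leq m_i$. The hypotenuses of these triangles are disjoint open segments of that line, contained in the band, and the $i$-th one has vertical extent $\ell_i$. Hence $\sum_i\ell_i\leq\Lambda(c)$, and the total area of the triangles is
$$\frac12\sum_{i=1}^N\ell_i^2\leq\frac{\mu}{2}\Lambda(c).$$
The same bound holds for the parts below the line $Y-X=0$. Adding the three contributions proves the lemma.
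\end{proof}

Now let $k$ be the largest mass of a non-crossing increasing path. For $M\geq2$, take $N=Mn$ and $c=v_{M+1}-v_M$. By Lemma~\ref{lem:peak} and Proposition~\ref{prop:turns}, we have $v_M\leq Mk$. Lemma~\ref{lem:concave} then gives
$$0<\Lambda(c)\leq Mk-c(M-1),$$
and in particular $c\leq2k$. Applying Lemma~\ref{lem:squares} and dividing by $M$, we get
$$\sum_{i=1}^n m_i^2\leq(c+\mu)\Big(k-c+\frac{2k}{M}\Big)\leq\frac14\Big(k+\mu+\frac{2k}{M}\Big)^2 .$$
Theorem~\ref{thm:mass} follows by letting $M\to\infty$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:q}}
\label{sec:qpf}

\subsection{Proof of the Lower Bound}

Let $w$ be a cyclic sequence of $n$ distinct numbers, with unit masses, and let $k$ be the largest number of terms in a subsequence with at most $q$ peaks. Choose an integer $M>2k(2k+1)$. Propositions~\ref{prop:turns} and~\ref{prop:line}, with $N=Mn$ and $R=qM$, give an integer $c\geq0$ such that
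$$Mn\leq(c+1)\big(Mk-c(qM-1)\big).$$
The second factor is positive, so $c\leq2k$. Therefore,
$$n\leq(c+1)(k-qc)+\frac{c(c+1)}{M}<(c+1)(k-qc)+1 .$$
Both $n$ and $(c+1)(k-qc)$ are integers, so $n\leq(c+1)(k-qc)$. With $h=c+1$, this says that $k\geq\lceil n/h\rceil+q(h-1)$, as required.

\subsection{Proof of the Upper Bound}
\label{sec:upperpf}

The construction is the usual tight example for the Erd\H{o}s--Szekeres theorem, placed on a circle. Describing it as a lattice lets us treat all starting points on the circle at once.

\begin{proposition}\label{prop:lattice}
For all integers $a,h\geq1$, there is a cyclic ordering of $1,\ldots,ah$ in which, for every $q\geq1$, each subsequence with at most $q$ peaks has at most $a+q(h-1)$ terms.
\end{proposition}

\begin{proof}
Let $D=ah+1$. On a circle of circumference $D$, place the number $v\in\{1,\ldots,ah\}$ at the position $hv\bmod D$. These positions are distinct, since $h$ and $D$ are coprime.

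Consider a subsequence with $k$ terms and at most $q$ peaks. We may assume that $k\geq2$. Going once around the circle, we make $k$ \emph{steps}, each from one term of the subsequence to the next. Suppose that a step advances the position by $\xi\geq1$ and changes the value by $\eta$. Then $\xi\equiv h\eta\pmod D$ and $0<|\eta|\leq ah-1$. Hence
$$\alpha=\frac{a\xi+\eta}{D}\quad\text{ and }\quad\beta=\frac{\xi-h\eta}{D}$$
are integers, and $\eta=\alpha-a\beta$. Over all $k$ steps, the numbers $\xi$ add up to $D$ and the numbers $\eta$ add up to $0$. Consequently, the numbers $\alpha$ add up to $a$. We now consider the two kinds of steps.

\begin{itemize}
\item An ascending step has $\eta>0$, and so $\alpha\geq1$.

\item A descending step has $-D<\eta<0$, and so $\alpha\geq0$ and $\beta\geq1$. Consider a maximal run of consecutive descending steps, and let $A$ and $B$ be the sums of $\alpha$ and of $\beta$ over the run. The value drops by $aB-A$ along the run, and this drop is less than $ah$. Since $A\geq0$, we get $aB<ah+A\leq a(h+A)$. The run therefore has at most $B\leq A+h-1$ steps.
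\end{itemize}

Every maximal run of descending steps starts at a peak, so there are at most $q$ such runs. Adding the bounds for these runs and for the ascending steps gives $k\leq a+q(h-1)$.
\end{proof}

Given $n$ and $h$, apply Proposition~\ref{prop:lattice} with $a=\lceil n/h\rceil$, and keep any $n$ of the terms. This shows that $\mathsf{C}_q(n)\leq\lceil n/h\rceil+q(h-1)$, and establishes the formula in Theorem~\ref{thm:q}. Finally, the bound $\mathsf{C}_q(n)\geq2\sqrt{qn}-q$ follows from $n/h+qh\geq2\sqrt{qn}$, and the choice $h=\lceil\sqrt{n/q}\,\rceil$ gives $\mathsf{C}_q(n)\leq2\sqrt{qn}+1$. \hfill$\Box$

\section{Conclusions}
\label{sec:conclusions}

We have determined how long a non-crossing increasing path can be guaranteed on $n$ labeled points in convex position. The corresponding problem for arbitrary labeled point sets is not settled by our methods. There, the Erd\H{o}s--Szekeres theorem still gives a path with $\sqrt n$ vertices, and Sakai and Urrutia \cite{SU2} improved the leading constant to slightly more than $1$. Our argument uses convexity only in Lemma~\ref{lem:peak}, but that use is essential: for a general set, a subset whose labels have one peak in some radial order may still span a path that crosses itself. On the other hand, convex position produces the largest number of crossing pairs of segments, which suggests that it may be the worst case.

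\begin{question}
Does every labeled set of $n$ points in the plane, with no three collinear, span a non-crossing increasing path with at least $(2-o(1))\sqrt n$ vertices?
\end{question}

\end{document}
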